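\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\sq}{Sq}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Differentiation and fractional free convolution]{Repeated differentiation of random polynomials and the fractional free convolution: a short proof}
\author{Claude}
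\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell, O'Rourke, and Renfrew related the roots of repeated derivatives of random polynomials with independent coefficients to fractional free convolution powers of Brown measures of $R$-diagonal elements. We give a short proof of their theorem by following the largest term of the polynomial. No earlier result on random polynomials and no small ball inequality is used: the root asymptotics come from Cauchy's estimate and the sub-mean value inequality, and they hold almost surely. We also show that the original statement needs one further hypothesis when the initial roots concentrate on a circle, and we determine that hypothesis exactly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Voiculescu's free convolution $\boxplus$ \cite{V} gives the spectral distribution of a sum of freely independent self-adjoint operators. Its powers $\mu^{\boxplus\kappa}$ exist for every real $\kappa\ge1$ \cite{BV,NS}, and they also govern the roots of derivatives. By the \textbf{empirical root distribution} of a polynomial we mean the uniform probability measure on its roots, repeated according to multiplicity. Suppose the $n$ roots of a polynomial are independent and identically distributed (iid), with a compactly supported law $\mu$ on the real line. After $\lceil tn\rceil$ derivatives and a dilation by $(1-t)^{-1}$, the empirical root distribution approaches $\mu^{\boxplus 1/(1-t)}$ \cite{St,HK,AGP}.

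Campbell, O'Rourke, and Renfrew \cite{COR} found a counterpart in the complex plane. The polynomials now have independent coefficients, and $\boxplus$ is replaced by the convolution $\oplus$ of K\"osters and Tikhomirov \cite{KT}, which describes sums of free $R$-diagonal elements. The two sides are matched by squaring radii. Write $\D_r$ and $\cD_r$ for the open and closed disks of radius $r$ about the origin. For a rotationally invariant measure $\mu$, let $\sq\mu$ be the rotationally invariant measure with $(\sq\mu)(\D_r)=\mu(\D_{\sqrt r})$. The simplest instance of their result concerns Kac polynomials.

\begin{theorem}[Campbell--O'Rourke--Renfrew]\label{thm:kac}
Let $P_n(z)=\sum_{k=0}^n\xi_kz^k$ have iid standard complex Gaussian coefficients, let $\mu$ be the uniform distribution on the unit circle, and fix $t\in(0,1)$. As $n\to\infty$, the empirical root distribution of the $\lceil tn\rceil$-th derivative of $P_n((1-t)^2z)$ tends in probability to $\sq[(\sq^{-1}\mu)^{\oplus1/(1-t)}]$.
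\end{theorem}

The purpose of this paper is to give a short proof of the general result, \cite[Theorem 4.8]{COR}, which is Theorem \ref{thm:main} below. The argument in \cite{COR} is a brief computation, but it rests on the limit theorem of Kabluchko and Zaporozhets \cite{KZ}, its extension to derivatives by Feng and Yao \cite{FY}, and an inversion of Legendre--Fenchel transforms by Hoskins and Kabluchko \cite{HK}. We use none of these, and none of the results of \cite{COR}. Apart from textbook facts, our only input is the formula for the Brown measure of an $R$-diagonal element, on which the definition of $\oplus$ powers is based.

The proof has two steps. First, if the largest term of the polynomial on the circle $|z|=r$ has index about $xn$, then about $xn$ roots lie inside that circle. The usual obstacle to proving this is cancellation between terms at a given point. We bypass it by bounding only the \emph{maximum} of the polynomial on a small disk, for which Cauchy's estimate suffices. Second, taking $m=\lceil tn\rceil$ derivatives multiplies the $k$-th coefficient by a constant times $\binom km$, and the sequence $\binom km(1-t/x)^k$ peaks at $k\approx xn$. So a term that was largest at radius $r$ before differentiation is largest at radius $(1-t/x)r$ afterwards. Up to the dilation by $(1-t)^{-2}$, the factor $1-t/x$ is the one that defines $\oplus$ powers.

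The statement in \cite{COR} needs a correction in one degenerate case. When the initial roots concentrate on a single circle, their limiting distribution does not determine that of the derivatives, and the theorem as printed can fail. Theorem \ref{thm:main} adds a condition in this case only, and Proposition \ref{prop:sharp} shows that the condition is necessary. Thus we prove the original statement in every case in which it is true. We also obtain almost sure convergence, and we allow the random coefficients to have an atom at zero.

Section \ref{sec:free} recalls what we need from free probability. Section \ref{sec:poly} introduces the random polynomials and discusses earlier work. The whole proof is in Section \ref{sec:main}, and Section \ref{sec:examples} contains examples, including the degenerate case.

\section{Free probability background}\label{sec:free}

\subsection{Brown measures of $R$-diagonal elements}

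Let $a$ be affiliated with a von Neumann algebra that carries a faithful normal tracial state $\tau$, and suppose $\tau(\log^+|a|)<\infty$. The \textbf{Brown measure} $\mu_a$ is the probability measure obtained by applying $\frac1{2\pi}\Delta$ to $z\mapsto\tau(\log|a-z|)$. One calls $a$ \textbf{$R$-diagonal} if it has the $*$-distribution of $uh$, where $u$ is a Haar unitary and $h\geq0$ is $*$-free from $u$. See \cite{HS} for these notions.

If $a$ has trivial kernel, then $M(z)=\tau\big(zaa^*(1-zaa^*)^{-1}\big)$ maps $(-\infty,0)$ bijectively onto $(-1,0)$. The \textbf{$S$-transform} of $aa^*$ is then the positive continuous function
\[
\mathscr S(w):=\frac{1+w}{w}M^{\langle-1\rangle}(w),\qquad -1<w<0,
\]
where $M^{\langle-1\rangle}$ is the inverse function. The next result is contained in \cite[Theorem 4.4]{HL} for bounded $a$ and in \cite[Theorem 4.17]{HS} in general; its second case is the elementary one excluded there.

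\begin{theorem}[Haagerup--Larsen, Haagerup--Schultz]\label{thm:HL}
Let $a$ be $R$-diagonal with $\mu_a(\{0\})=0$. Then $a$ has trivial kernel, $\mu_a$ is rotationally invariant, and one of the following holds.
\begin{enumerate}[(1)]
\item $\mathscr S$ is strictly decreasing, and for each $x\in(0,1)$ the measure $\mu_a$ gives mass $x$ to the closed disk of radius $\mathscr S(x-1)^{-1/2}$ about the origin.
\item $|a|$ is a scalar $c>0$, $\mathscr S\equiv c^{-2}$, and $\mu_a$ is uniform on the circle $|z|=c$.
\end{enumerate}
\end{theorem}

\subsection{Fractional convolution powers}

For $a$ as in Theorem \ref{thm:HL} and real $\kappa>1$, put
\begin{equation}\label{eq:Sk}
\mathscr S_\kappa(w):=\frac{1+w/\kappa}{\kappa(1+w)}\,\mathscr S(w/\kappa),\qquad -1<w<0.
\end{equation}
This function is continuous and strictly decreasing, so the following determines a measure uniquely.

\begin{definition}[{\cite[Definition 4.1]{COR}}]\label{def:oplus}
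The \textbf{fractional free convolution power} $\mu_a^{\oplus\kappa}$ is the rotationally invariant probability measure that, for each $v\in(0,1)$, gives mass $v$ to the closed disk of radius $\mathscr S_\kappa(v-1)^{-1/2}$ about the origin.
\end{definition}

In \cite{COR} the same condition is written as $\mu_a^{\oplus\kappa}(\cD_r)=1+\mathscr S_\kappa^{\langle-1\rangle}(r^{-2})$. The name is explained by \cite[Proposition 4.3]{COR}: for integer $\kappa$, this is the Brown measure of a sum of $\kappa$ free copies of $a$. That fact is separate from the main theorem, and we do not need it.

\section{Random polynomial background}\label{sec:poly}

\subsection{Independent coefficients}

We consider the random polynomials
\begin{equation}\label{eq:Pn}
P_n(z)=\sum_{k=0}^n\xi_kP_{k,n}z^k,
\end{equation}
where the $P_{k,n}$ are deterministic complex numbers.

\begin{assumption}\label{ass}
\leavevmode
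\begin{enumerate}[(1)]
\item The complex random variables $\xi_0,\xi_1,\dots$ are iid, are not almost surely constant, and satisfy $\E\log(1+|\xi_0|)<\infty$.
\item There is a continuous \textbf{profile} $P:[0,1]\to[0,\infty)$, positive on $[0,1)$, such that
\[
\max_{0\le k\le n}\big||P_{k,n}|^{1/n}-P(k/n)\big|\longrightarrow0.
\]
\end{enumerate}
\end{assumption}

These are the standing hypotheses of \cite[Section 3.1]{COR}, without the requirement $\Prob(\xi_0=0)=0$. We do not assume that $\log P$ is concave or that $P(1)>0$.

\subsection{Earlier work}

Kabluchko and Zaporozhets \cite{KZ} proved that the empirical root distribution of $P_n$ converges in probability, and expressed the limit through the Legendre--Fenchel transform of $-\log P$. They bound $|P_n(z)|$ from below at a fixed point by the Kolmogorov--Rogozin inequality. Bloom and Dauvergne \cite{BD} obtained almost sure convergence from a stronger small ball theorem of Nguyen and Vu, together with a compactness theorem for subharmonic functions. Feng and Yao \cite{FY} computed the profile of the derivatives and deduced their limiting root distribution. For concave $\log P$, Hoskins and Kabluchko \cite[Section 2.4]{HK} turned this into an identity between radial quantile functions, verifying for this model a prediction of O'Rourke and Steinerberger \cite{OS}. The proof in \cite{COR} compares that identity with \eqref{eq:Sk}.

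Hall, Ho, Jalowy, and Kabluchko \cite[Section 6]{HHJK} revisited the connection for concave $\log P$ and recast it as multiplication by a free $R$-diagonal element. Their treatment also rests on \cite{KZ}. Hall and Perales \cite{HP} gave a simplified proof of the quantile identity for a different class, the deterministic polynomials $p(z^\ell)$ in which $p$ has nonnegative roots. For polynomials with iid complex roots, see \cite{O,J}.

Several ingredients of our proof are known. The conclusion of Proposition \ref{prop:roots} is a version of the results of \cite{KZ,BD}; what we contribute is its proof. Obtaining $L^1_{\mathrm{loc}}$ convergence from an upper bound and a lower bound on a dense set follows \cite{BL,BD}. Centering a mean value inequality at a point where the function is large is familiar from work on hole probabilities \cite{ST}, and the resampling inequality in Lemma \ref{lem:disk} is standard decoupling, as in \cite{CTV}. The profile of the derivative is from \cite{FY}, and the principle that multiplying profiles multiplies radii appears in \cite{COR,HHJK}. We have not found in the literature the block resampling proof of Lemma \ref{lem:disk}, the use of $R$-diagonality in place of concavity, or Proposition \ref{prop:sharp}.

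\section{Largest terms, derivatives, and Brown measures}\label{sec:main}

\subsection{Roots and the largest term}

We treat $P_n$ and its derivatives at the same time. Fix $t\in[0,1)$, put $m=\lceil tn\rceil$, and let
\[
f_n(z)=\sum_{k=m}^n\xi_kb_{k,n}z^k .
\]
Here the $\xi_k$ are as in Assumption \ref{ass}, and the deterministic numbers $b_{k,n}$ satisfy
\begin{equation}\label{eq:profile}
\max_{m\le k\le n}\big||b_{k,n}|^{1/n}-B(k/n)\big|\longrightarrow0
\end{equation}
for a continuous $B:[t,1]\to[0,\infty)$ that is positive on $[t,1)$. We call $x\in[t,1]$ \textbf{dominant at radius $r>0$} if it maximizes $y\mapsto B(y)r^y$ over $[t,1]$. By compactness, every radius has a dominant point.

\begin{proposition}\label{prop:roots}
Almost surely, the empirical root distribution of $z^{-m}f_n(z)$ converges weakly to a deterministic, rotationally invariant probability measure $\nu$ with $\nu(\{0\})=0$. If $x$ is dominant at radius $r$, then
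\begin{equation}\label{eq:sandwich}
\nu(\D_r)\le\frac{x-t}{1-t}\le\nu(\cD_r).
\end{equation}
\end{proposition}

\begin{corollary}\label{cor:dominant}
For a strictly increasing $Q:(t,1)\to(0,\infty)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\nu(\cD_{Q(x)})=\frac{x-t}{1-t}$ for every $x\in(t,1)$;
\item every $x\in(t,1)$ is dominant at radius $Q(x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $x<x'$, then $\nu(\cD_{Q(x)})\le\nu(\D_{Q(x')})$. Assuming (b), combine this with \eqref{eq:sandwich} and let $x'\downarrow x$ to get (a). Assuming (a), let $x\uparrow x'$ to see that $\nu(\D_{Q(x')})=\nu(\cD_{Q(x')})=\frac{x'-t}{1-t}$. By \eqref{eq:sandwich}, any dominant point at radius $Q(x')$ then equals $x'$.
\end{proof}

To prove the proposition, we compare two functions on $\C^\times=\C\setminus\{0\}$:
\[
u_n(z):=\frac1n\log|f_n(z)|,\qquad U(z):=\log\max_{t\le y\le1}B(y)|z|^y .
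\]
We have $U(z)=I(\log|z|)$, where $I(s)=\max_y(\log B(y)+ys)$ is convex with slopes in $[t,1]$. In particular, $U$ is locally Lipschitz and nondecreasing in $|z|$. All of the probability is contained in the next lemma.

\begin{lemma}\label{lem:disk}
Let $K\subset\C^\times$ be a closed disk of positive radius. Almost surely, all limit points of the sequence $\max_Ku_n$ lie in $[\min_KU,\max_KU]$.
\end{lemma}

\begin{proof}
The logarithmic moment and the Borel--Cantelli lemma give $\max_{k\le n}|\xi_k|\le e^{o(n)}$ almost surely. Bounding $|f_n|$ by $n+1$ times its largest term and using \eqref{eq:profile}, we get $\limsup_n\max_Ku_n\le\max_KU$.

For the lower bound, let $K$ have center $c$ and radius $\rho$, and put $r=|c|-\rho$, so that $\min_KU=U(r)$. Let $x$ be dominant at radius $r$. For large $n$, choose a block $J=\{j,\dots,j+L-1\}\subset\{m,\dots,n\}$ of length $L=\lfloor\sqrt n\rfloor$ with $j/n\to x$. Since $B(x)>0$, \eqref{eq:profile} gives
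\begin{equation}\label{eq:block}
|b_{k,n}|\,r^j=e^{nU(r)+o(n)}\qquad\text{uniformly in }k\in J.
\end{equation}
Fix $\eps>0$, and let $E_n$ be the event that $\max_Ku_n\le U(r)-\eps$. Define $\tilde f_n$ and $\tilde E_n$ by replacing the $\xi_k$ with $k\in J$ by independent copies $\tilde\xi_k$. Given the remaining coefficients, $E_n$ and $\tilde E_n$ are independent and equally likely. Hence $\Prob(E_n)^2\le\Prob(E_n\cap\tilde E_n)$ by Jensen's inequality.

On $E_n\cap\tilde E_n$, the polynomial
\[
g(z):=z^{-j}\big(f_n(z)-\tilde f_n(z)\big)=\sum_{k\in J}(\xi_k-\tilde\xi_k)\,b_{k,n}z^{k-j}
\]
has degree less than $L$ and is bounded on $K$ by $\eta:=2e^{n(U(r)-\eps)}r^{-j}$. By Cauchy's estimate, $g(z)=\sum_{i<L}g_i(z-c)^i$ with $|g_i|\le\eta\rho^{-i}$. Expanding the powers of $z-c$, we see that every coefficient of $g$ has modulus at most
\[
\eta\sum_{i<L}\Big(\frac{1+|c|}{\rho}\Big)^i\le\eta\,e^{O(\sqrt n)}.
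\]
Together with \eqref{eq:block}, this forces $|\xi_k-\tilde\xi_k|\le e^{-\eps n+o(n)}$ for all $k\in J$, with a deterministic $o(n)$. As $\xi_0$ is not constant, there is $\delta>0$ with $\beta:=\Prob(|\xi_0-\tilde\xi_0|\le\delta)<1$. Thus $\Prob(E_n)^2\le\beta^{\lfloor\sqrt n\rfloor}$ for large $n$. Apply the Borel--Cantelli lemma and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:roots}]
We work on the almost sure event where Lemma \ref{lem:disk} holds for all disks with rational center and radius. For large $n$, $f_n$ is then not identically zero, so $u_n$ is subharmonic.

We first show that $u_n\to U$ in $L^1_{\mathrm{loc}}(\C^\times)$. Let $K\subset K'\subset\C^\times$ be concentric rational closed disks of radii $\rho$ and $3\rho$. Put $M_n=\max_{K'}u_n$, and let $z_n$ maximize $u_n$ over $K$. The closed disk $K_n$ of radius $2\rho$ about $z_n$ satisfies $K\subset K_n\subset K'$. By the sub-mean value inequality,
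\[
\int_K(M_n-u_n)\le\int_{K_n}(M_n-u_n)\le4\pi\rho^2\big(M_n-u_n(z_n)\big).
\]
All limit points of $M_n$ and of $u_n(z_n)$ lie in $[\min_{K'}U,\max_{K'}U]$. If $\omega$ is the length of this interval, it follows that
\[
\limsup_{n\to\infty}\int_K|u_n-U|\le5\pi\rho^2\omega .
\]
A fixed compact subset of $\C^\times$ is covered by $O(\rho^{-2})$ such disks $K$, on which $\omega=O(\rho)$ uniformly. Letting $\rho\to0$ proves the claim.

Now apply $\frac1{2\pi}\Delta$. The roots of $f_n$, each with mass $1/n$, converge vaguely on $\C^\times$ to $\frac1{2\pi}\Delta U$, which in the coordinates $z=e^{s+i\theta}$ is the measure $I''(ds)\,d\theta/2\pi$. Since $I(s)\ge\log B(y)+ys$ and $B(y)>0$ for every $y\in[t,1)$, the slopes of $I$ tend to $t$ at $-\infty$ and to $1$ at $+\infty$. The limit is therefore $(1-t)\nu$, where $\nu$ is the rotationally invariant probability measure on $\C^\times$ given in terms of one-sided derivatives by
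\[
\nu(\D_r)=\frac{I'_-(\log r)-t}{1-t},\qquad\nu(\cD_r)=\frac{I'_+(\log r)-t}{1-t}.
\]
The polynomial $z^{-m}f_n$ has at most $(1-t)n$ roots, and the limit already has mass $1-t$. So no mass is lost at $0$ or $\infty$, the degree is $(1-t+o(1))n$, and the empirical root distribution converges weakly to $\nu$.

Finally, if $x$ is dominant at radius $r$, then the line $s\mapsto\log B(x)+xs$ lies below $I$ and touches it at $\log r$. Hence $I'_-(\log r)\le x\le I'_+(\log r)$, which is \eqref{eq:sandwich}.
\end{proof}

\subsection{Differentiation as a fractional free convolution}

Proposition \ref{prop:roots}, with $t=0$ and $B=P$, shows that $P_n$ has a limiting empirical root distribution $\mu$, and that $\mu(\{0\})=0$. We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $P_n$ be given by \eqref{eq:Pn} and satisfy Assumption \ref{ass}. Let $\mu$ be its limiting empirical root distribution, and suppose that $\sq^{-1}\mu$ is the Brown measure of an $R$-diagonal element $a$. Fix $t\in(0,1)$. If $\mu$ is concentrated on a circle $|z|=r_0$, suppose also that
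\begin{equation}\label{eq:flat}
y\mapsto P(y)r_0^{\,y}\quad\text{is constant on }[t,1].
\end{equation}
Then, almost surely, the empirical root distribution of the $\lceil tn\rceil$-th derivative of $P_n((1-t)^2z)$ converges weakly to
\[
\sq\big[(\sq^{-1}\mu)^{\oplus1/(1-t)}\big].
\]
\end{theorem}

\begin{proof}
Put $q(x)=1/\mathscr S(x-1)$. For every $x\in(t,1)$,
\begin{equation}\label{eq:max1}
P(y)q(x)^y\ \text{ is maximal over $y\in[t,1]$ at $y=x$}.
\end{equation}
Indeed, in case (1) of Theorem \ref{thm:HL}, $q$ is strictly increasing and $\mu(\cD_{q(x)})=x$ for all $x\in(0,1)$. So \eqref{eq:max1} follows from Corollary \ref{cor:dominant} applied to $P_n$ itself. In case (2) we have $q\equiv r_0$, and \eqref{eq:max1} follows from \eqref{eq:flat}.

With $m=\lceil tn\rceil$, the derivative is given by
\[
\frac{z^m}{m!}P_n^{(m)}(z)=\sum_{k=m}^n\xi_k\binom kmP_{k,n}z^k .
\]
The number $\binom km(\frac mk)^m(1-\frac mk)^{k-m}$ is the largest of $k+1$ binomial probabilities, so it lies in $[\frac1{k+1},1]$. As $y\log y$ is uniformly continuous on $[0,1]$, it follows that $\binom km^{1/n}=W(k/n)+o(1)$ uniformly in $m\le k\le n$, where
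\[
W(y):=\frac{y^y}{t^t(y-t)^{y-t}}\qquad(0^0=1).
\]
Hence Proposition \ref{prop:roots} applies with $B=PW$. Let $\nu$ be the resulting limit for $P_n^{(m)}$. Since $(\log W)'(y)=-\log(1-t/y)$ is decreasing, for every $x\in(t,1)$,
\begin{equation}\label{eq:max2}
W(y)(1-t/x)^y\ \text{ is maximal over $y\in[t,1]$ at $y=x$}.
\end{equation}
Multiplying \eqref{eq:max1} and \eqref{eq:max2} shows that $x$ is dominant for $B$ at radius
\[
Q(x):=(1-t/x)\,q(x).
\]
This function is strictly increasing, so Corollary \ref{cor:dominant} gives
\begin{equation}\label{eq:quantile}
\nu(\cD_{Q(x)})=v,\qquad\text{where }v:=\frac{x-t}{1-t}.
\end{equation}

Finally, take $\kappa=1/(1-t)$. Then $(v-1)/\kappa=x-1$, and \eqref{eq:Sk} reads
\begin{equation}\label{eq:match}
\frac1{\mathscr S_\kappa(v-1)}=\frac{x-t}{(1-t)^2x}\,q(x)=\frac{Q(x)}{(1-t)^2}.
\end{equation}
Replacing $P_n(z)$ by $P_n((1-t)^2z)$ divides the roots of every derivative by $(1-t)^2$. By \eqref{eq:quantile} and \eqref{eq:match}, the rescaled limit gives mass $v$ to the closed disk of radius $1/\mathscr S_\kappa(v-1)$, for every $v\in(0,1)$. By Definition \ref{def:oplus}, it is $\sq(\mu_a^{\oplus\kappa})$.
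\end{proof}

\section{Examples and the degenerate case}\label{sec:examples}

\subsection{Kac polynomials}

If $P\equiv1$, then $0$ and $1$ are both dominant at radius $1$, so $\mu$ is uniform on the unit circle by \eqref{eq:sandwich}. We may take $a$ to be a Haar unitary, and \eqref{eq:flat} holds with $r_0=1$. This proves Theorem \ref{thm:kac}. Here $Q(x)=1-t/x$, and \eqref{eq:quantile} becomes the formula of \cite{FY},
\[
\nu(\cD_r)=\frac{t}{1-t}\,\frac{r}{1-r},\qquad0<r\le1-t.
\]

\subsection{Roots on a circle}

Condition \eqref{eq:flat} does not appear in \cite[Theorem 4.8]{COR}, but it cannot be dropped or weakened.

\begin{proposition}\label{prop:sharp}
Let $P_n$ satisfy Assumption \ref{ass}, suppose that $\mu$ is concentrated on the circle $|z|=r_0$, and fix $t\in(0,1)$. If the conclusion of Theorem \ref{thm:main} holds, even in probability, then so does \eqref{eq:flat}.
\end{proposition}

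\begin{proof}
We keep the notation of the previous proof; now $Q(x)=(1-t/x)r_0$. Neither the existence of $\nu$ nor \eqref{eq:match} used \eqref{eq:flat}, so the conclusion of the theorem implies \eqref{eq:quantile}. By Corollary \ref{cor:dominant}, every $x\in(t,1)$ is then dominant for $B=PW$ at radius $Q(x)$. Using this at two points $x<y$ of $(t,1)$ gives
\[
-\log Q(y)\le\frac{\log B(y)-\log B(x)}{y-x}\le-\log Q(x).
\]
Hence $(\log B)'=-\log Q$. Subtracting $(\log W)'$ leaves $(\log P)'=-\log r_0$ on $(t,1)$, and \eqref{eq:flat} follows by continuity.
\end{proof}

For a concrete counterexample to the uncorrected statement, take Gaussian $\xi_k$ and
\[
P_{k,n}=e^{-k(n-k)/n},\qquad P(y)=e^{-y(1-y)}.
\]
Both $0$ and $1$ are dominant at radius $1$, so $\mu$ is again the Brown measure of a Haar unitary, and all hypotheses of \cite[Theorem 4.8]{COR} are met. Yet \eqref{eq:flat} fails for every $t$. When $t\ge2/3$, the function $\log(PW)$ is concave, and Corollary \ref{cor:dominant} applies with $Q(x)=(1-t/x)e^{1-2x}$. The limiting root distribution of $P_n^{(m)}$ then has outer radius $(1-t)/e$, whereas the uncorrected statement predicts $1-t$. This example is a random relative of $z^n-1$, whose exceptional behavior under differentiation is well known \cite{COR,HP}.

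\begin{remark}
The discrepancy arises because \cite[Remark 4.7]{COR} applies the quantile identity of \cite{HK} to all profiles, while that identity was derived for concave $\log P$. When $\mu$ is not concentrated on a circle, the existence of $a$ supplies the missing property, in the form \eqref{eq:max1}.
\end{remark}

\end{document}
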